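# A short proof of the scaling limit of random choice spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer and Shalev showed that the spanning trees of $K_n$ produced by the Aldous–Broder algorithm with a $k$-choice random walk converge, after rescaling, to stick-breaking trees of Hausdorff dimension $(k+1)/k$. We give a short, self-contained proof. The key is an elementary estimate: two vertices discovered more than $L$ places apart lie within distance $L$ with probability $O(L^{1+1/k}/n)$. This estimate replaces the urn and martingale arguments for the mass measure, and it also gives the lower bound on the dimension.

## 1. Introduction

### The discrete trees

Fix an integer $k\ge1$, and let $K_n$ be the complete graph with self-loops. At each step, the *$k$-choice walk* samples $k$ independent uniform vertices and moves to the first of them that is unvisited. If all have been visited, the *uniform* walk moves to the first one sampled, and the *maximal* walk moves to the one that was discovered latest. The first-entrance edges form a spanning tree, whose graph distance we denote by $D$.

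Label the vertices by $[n]=\{1,\dots,n\}$ in order of discovery. Put
$$h=n^{-k/(k+1)},\qquad \theta=1\ \text{(uniform walk)},\qquad \theta=k\ \text{(maximal walk)}.$$
Let $\lambda_m$ be the probability measure on $[m]$ with $\lambda_m([i])=(i/m)^\theta$. If $m$ vertices have been visited and the walk is forced to revisit one, it moves to the first, respectively the largest, of $k$ independent uniform elements of $[m]$. Its destination therefore has law $\lambda_m$. In particular, $\lambda_n$ is the *hitting measure* of the finished tree.

For a probability measure $w$ on $[n]$, put
$$Q(w)=\max_{x\in[n]}w\{y:|x-y|\le 1/h\}.$$
The atoms of $\lambda_m$ have mass at most $\theta/m$, so
$$Q(\lambda_m)\le 3\theta/(mh).\tag{1}$$

### The limit

Let $Y_1<Y_2<\cdots$ be a Poisson process of intensity $t^k\,dt$ on $(0,\infty)$. Independently, let $V_1,V_2,\dots$ be i.i.d. with $\mathbb P(V_i\le v)=v^\theta$ for $v\in[0,1]$. Put $Z_i=V_iY_i$ and $Y_0=Z_0=0$. With $e_0,e_1,\dots$ the standard basis of $\ell^1$, define
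$$\rho(0)=0,\qquad \rho(t)=\rho(Z_i)+(t-Y_i)e_i\quad\text{for }Y_i<t\le Y_{i+1}.\tag{2}$$
This glues the stick $(Y_i,Y_{i+1}]$ at $\rho(Z_i)$. Different sticks use different coordinates, so the $\ell^1$ distance is the path distance.

Let $\mathcal T_s=\rho([0,s])$, a finite union of closed segments, and let $\mathcal T$ be the closure of $\bigcup_s\mathcal T_s$. Let $\mu_s$ be the image under $\rho$ of the probability measure $\theta t^{\theta-1}s^{-\theta}dt$ on $[0,s]$.

**Theorem.** *For every $k\ge1$ and for both walks, the following hold.*

*(a) Almost surely, $\mathcal T$ is compact and $\mu_s$ converges weakly, as $s\to\infty$, to a probability measure $\nu$ on $\mathcal T$.*

*(b) If $w_n$ are deterministic probability measures on $[n]$ with $Q(w_n)\to0$, then*
$$\big([n],\,n^{-k/(k+1)}D,\,w_n\big)\xrightarrow{(d)}\big(\mathcal T,\|\cdot\|_1,\nu\big)$$
*in the Gromov–Hausdorff–Prokhorov (GHP) topology. This includes the hitting measure and the uniform measure.*

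*(c) Almost surely, the Hausdorff and Minkowski dimensions of $\mathcal T$ equal $(k+1)/k$.*

In the notation of Archer and Shalev [4], $\mathcal T$ is $\mathcal T_{k,\theta-1}$. Their main theorem, Theorem 1.1, is (b) for the hitting measure together with the Hausdorff dimension in (c). Part (a) shows that the limit is well defined. Section 6 compares conventions.

### Previous work

The case $k=1$ is due to Aldous [2]. Curien and Haas [6] proved compactness, constructed $\nu$ and computed the Hausdorff dimension when $\theta=1$. Sénizergues [10] extended their results to the gluing of rescaled i.i.d. blocks with general weights. Ross and Wen [9] and van Haastert [7] obtained such stick-breaking trees as limits of other discrete models.

For choice trees, the only proof I know is that of [4]. It proves tightness twice, once for the limit and once for the discrete tree (§3.1 and §5.2 there). It also treats the measures twice, using martingales, urn variance bounds and estimates on branch lengths, and it refers to [2, 6] for the final steps (§3.2 and §5.3). Finite subtrees are compared by an inductive approximate coupling (§5.1). The lower bound on the dimension is argued by counting separated points (§3.3), which by itself bounds only the Minkowski dimension.

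### What is new

The contribution is the proof, which is simpler in three ways.

1. **One estimate gives both the measure and the dimension.** The two-point bound (5) follows by looking at the last jump along a path. It reduces convergence of the measures to the variance of a sum of conditionally independent terms. It also gives the Hausdorff lower bound directly. No urns, martingales or estimates on branch lengths are needed.
2. **Each estimate is proved once.** We work on the finite tree, and Fatou's lemma transfers the estimates to the limit.
3. **The coupling is explicit.** All the trees are built in $\ell^1$ from the same variables $(Y_i,V_i)$.

The freedom to choose $w_n$ in (b) comes at no extra cost. For example, the maximal tree with the uniform measure has the same limit, which is not stated in [4].

Several ingredients are borrowed. For $k=1$, Lemma 1 is an algorithm of Aldous [1]. The $\ell^1$ embedding, the tail bound (4) and the dyadic scheme of Lemma 3 adapt [2]. Blanc-Renaudie [5] proves such tail bounds by following an ancestral line backwards. Exploring several ancestral lines together is a standard device for recursive trees; see, for example, [3]. Curien and Haas [6] also obtain the dimension from a two-point function.

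Apart from standard facts about weak convergence, we quote only the following result.

**Energy method** [8, Theorem 4.27]. *If a metric space carries a Borel probability measure $\nu$ with $\iint d(x,y)^{-b}\,\nu(dx)\nu(dy)<\infty$, then its Hausdorff dimension is at least $b$.*

Throughout, $C$ denotes constants depending only on $k$, and $C_a$ may also depend on $a$. We write $d_H$ for the Hausdorff distance in $\ell^1$. We will often use $h^{k+1}=n^{-k}$.

## 2. Distances in the discrete tree

For $1\le j<n$, let $p(j+1)\in[j]$ be the *parent* of $j+1$, the vertex from which it is first entered. Call $j$ a *cut* if the step just after the discovery of $j$ goes to a visited vertex.

**Lemma 1.** *The pairs $(\mathbf 1\{j\text{ is a cut}\},\,p(j+1))$, for $1\le j<n$, are independent. The index $j$ is a cut with probability $(j/n)^k$. Given that it is a cut, $p(j+1)$ has law $\lambda_j$. Otherwise $p(j+1)=j$.*

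*Proof.* While exactly $j$ vertices have been visited, each step fails to find a new vertex with probability $(j/n)^k$, and a failed step has destination of law $\lambda_j$. Both statements hold whatever the past. The parent of $j+1$ is $j$ if the first step succeeds, and is otherwise the destination of the last failed step. ∎

Since $1\le\theta\le k$, it follows that for $m\le j$ and $v<j$,
$$\mathbb P\big(p(j+1)\le m\big)\ge\Big(\frac jn\Big)^k\Big(\frac mj\Big)^\theta\ge\Big(\frac mn\Big)^k,\qquad \mathbb P\big(p(j+1)=v\big)\le\frac{\theta j^{k-1}}{n^k}.\tag{3}$$

**Lemma 2.** *For $x,y,m\in[n]$ and real $L\ge0$,*
$$\mathbb P\big(D(x,[m])\ge L\big)\le\exp\big(1-L(m/n)^k\big),\tag{4}$$
$$\mathbb P\big(D(x,y)\le L\big)\le C\,L^{1+1/k}/n\qquad\text{if }|x-y|>L.\tag{5}$$

*Proof.* For (4), follow parents from $x$ until reaching $[m]$. Each step reads a new parent variable, so by (3) it enters $[m]$ with conditional probability at least $(m/n)^k$. The event in (4) requires the first $\lceil L\rceil-1$ steps to miss $[m]$.

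For (5), we may assume that $L$ is a positive integer. Put tokens at $x$ and $y$, and repeatedly move the token with the larger label to its parent, until they meet. Descendants have larger labels than their ancestors, so every move is along the path between the tokens. The procedure therefore takes exactly $D(x,y)$ steps.

Let $J_i+1$ be the vertex from which step $i$ starts, and put $J_i=0$ for $i>D(x,y)$. The value of $J_i$ is determined by the earlier steps. It strictly decreases until the tokens meet, so again each step reads a new parent variable.

Call step $i$ a *jump* if $p(J_i+1)\ne J_i$. Any other step reduces the difference between the two labels by exactly one. Hence, if $D(x,y)\le L<|x-y|$, there is a jump, and the last jump lands at a label differing from that of the other token by less than $L$. At any step there are at most $2L$ such labels. By (3) and a union bound, with $0^0=1$,
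$$\mathbb P\big(D(x,y)\le L\big)\le\frac{2L\theta}{n^k}\sum_{i=1}^L\mathbb E\big[J_i^{k-1}\big].$$

If $J_i\ge m$, then one of the tokens has made at least $i/2$ moves starting outside $[m]$. So (4) gives
$$\mathbb P(J_i\ge m)\le2\exp\big(1-\tfrac i2(m/n)^k\big).$$
Thus $\mathbb P(i^{1/k}J_i/n\ge u)\le2e^{1-u^k/2}$ for all $u>0$, and so $\mathbb E[J_i^{k-1}]\le Cn^{k-1}i^{1/k-1}$. Summing over $i\le L$ proves (5). ∎

We use (5) in the following form. Let $X,X'$ be independent samples from a deterministic law $w$ on $[n]$, independent of the tree. Taking $L=r/h$ gives
$$\mathbb P\big(hD(X,X')\le r\big)\le Q(w)+Cr^{1+1/k},\qquad 0<r\le1.\tag{6}$$

## 3. The early vertices approximate the whole tree

Let $c_1<c_2<\cdots$ be the cuts. Define $\rho_n$ by (2), using
$$Y_i^n=hc_i,\qquad Z_i^n=h\,p(c_i+1),\qquad Y_0^n=Z_0^n=0,$$
with the last stick ending at $nh$. Then $\phi_n(j)=\rho_n(jh)$ embeds $([n],hD)$ isometrically in $\ell^1$. Write $\phi_nw$ for the image of a measure $w$. For $1\le s\le nh$ and $m=\lceil s/h\rceil$, put
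$$\mathcal T^n=\phi_n([n]),\qquad\mathcal T_s^n=\phi_n([m]),\qquad\mu_s^n=\phi_n\lambda_m.$$

**Lemma 3.** *For $0<a<k$ and $1\le s\le nh$, we have $\mathbb E\,d_H(\mathcal T^n,\mathcal T_s^n)\le C_as^{-a}$.*

*Proof.* For any $m\le n$, let $M_m=\max_{x\le 2m\wedge n}D(x,[m])$. The path from a maximising vertex to $[m]$ stays in $[2m]$. It contains at least $M_m/2$ vertices at distance at least $M_m/2$ from $[m]$. Hence, for $q>0$,
$$(M_m/2)^{q+1}\le\sum_{x\le2m\wedge n}D(x,[m])^q.$$
Take $q=(1+a)/(k-a)$. By (4), each summand has mean at most $C_a(n/m)^{kq}$, so
$$\mathbb E\big[(hM_m)^{q+1}\big]\le C_a(mh)^{1-kq}=C_a(mh)^{-a(q+1)}.$$
Jensen's inequality gives $\mathbb E[hM_m]\le C_a(mh)^{-a}$. Finally, for $m=\lceil s/h\rceil$,
$$d_H(\mathcal T^n,\mathcal T_s^n)\le\sum_{i\ge0:\ 2^im\le n}hM_{2^im},$$
and the bounds on the expectations form a geometric series. ∎

To compare probability measures on $\ell^1$, we use the metric
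$$\Delta(\mu,\mu')=\sum_{i\ge1}2^{-i}|\mu(f_i)-\mu'(f_i)|,$$
where the $f_i:\ell^1\to[0,1]$ are fixed 1-Lipschitz functions chosen so that $\Delta$ metrises weak convergence. By the portmanteau theorem, one can take the functions $\varepsilon\wedge\operatorname{dist}(\cdot,G^c)$, with $\varepsilon\in(0,1)$ rational and $G$ a finite union of open balls from a countable base.

**Lemma 4.** *For $1\le s\le nh$ and every deterministic probability measure $w$ on $[n]$,*
$$\mathbb E\,\Delta(\phi_nw,\mu_s^n)\le C\big(s^{-1/2}+sQ(w)\big).$$

*Proof.* Let $m=\lceil s/h\rceil$, and fix a 1-Lipschitz $f:\ell^1\to[0,1]$. For $v\in[m]$, put $g(v)=f(\phi_n(v))-\mu_s^n(f)$. Then $|g|\le1$ and $\lambda_m(g)=0$.

Delete $[m]$ from the tree. Each remaining component $B$ was attached at a vertex $\xi_B\in[m]$, the parent of its smallest vertex. Moving the mass of $B$ to $\xi_B$ gives
$$|(\phi_nw)(f)-\mu_s^n(f)|\le w([m])+d_H(\mathcal T^n,\mathcal T_s^n)+|S|,\qquad S=\sum_Bw(B)g(\xi_B).\tag{7}$$
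The first term is at most $\lceil s\rceil Q(w)$. The second has mean at most $Cs^{-1/2}$ by Lemma 3.

To bound $S$, condition on the cuts, on $p(x)$ for $x\le m+1$, and on $\max(p(x),m)$ for $x>m+1$. This determines $g$, the components, and the attachment point of the component containing $m+1$. Any other component has smallest vertex $j+1$ with $p(j+1)\le m<j$, so $j$ is a cut. By Lemma 1, the attachment points of these other components are conditionally independent, each with law $\lambda_j(\,\cdot\mid[m])=\lambda_m$.

All cross terms in $S^2$ therefore have mean zero. With $X,X'$ as in (6),
$$\mathbb E S^2\le\mathbb E\sum_Bw(B)^2=\mathbb P(X\text{ and }X'\text{ lie in the same component}).$$
On this event, $D(X,X')\le D(X,[m])+D(X',[m])$. So either $hD(X,X')\le r$, or one of $X,X'$ is at distance at least $r/(2h)$ from $[m]$. Since $(m/n)^k\ge hs^k$, the bounds (6) and (4) give
$$\mathbb ES^2\le Q(w)+Cr^{1+1/k}+2e^{1-rs^k/2},\qquad 0<r\le1.$$
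Take $r=s^{-k/(k+1)}$, so that $r^{1+1/k}=1/s$ and $rs^k\ge s^{1/2}$. Then
$$\mathbb E|S|\le\sqrt{Q(w)}+Cs^{-1/2}.$$
Insert this in (7), use $\sqrt{Q(w)}\le s^{-1}+sQ(w)$, and sum over $f=f_i$ with weights $2^{-i}$. ∎

## 4. The coupling

**Lemma 5.** *The discrete trees can be built from $(Y_i,V_i)_{i\ge1}$ so that, for each fixed $s\ge1$, almost surely*
$$d_H(\mathcal T_s^n,\mathcal T_s)\to0\qquad\text{and}\qquad\Delta(\mu_s^n,\mu_s)\to0.$$

*Proof.* Put
$$\Lambda(t)=\frac{t^{k+1}}{k+1},\qquad\Lambda_n(j)=-\sum_{u=1}^j\log\big(1-(u/n)^k\big)\quad(0\le j<n).$$
The points $\Lambda(Y_i)$ form a Poisson process of rate one. Declare $j$ a cut if $(\Lambda_n(j-1),\Lambda_n(j)]$ contains one of them. These events are independent and have probabilities $(j/n)^k$. At the $i$-th cut set $p(c_i+1)=\lceil V_ic_i\rceil$, and at every other $j$ set $p(j+1)=j$. This gives the law in Lemma 1.

Since $(u/n)^k=h(uh)^k$, Riemann sums give $\Lambda_n(\lfloor t/h\rfloor)\to\Lambda(t)$ for each $t$. The function $\Lambda$ is strictly increasing and the $Y_i$ are distinct. Hence $Y_i^n\to Y_i$ for each $i$, and therefore $Z_i^n\to Z_i$.

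If $t_n\to t\in(Y_i,Y_{i+1})$, then for large $n$,
$$\rho_n(t_n)=\rho_n(Z_i^n)+(t_n-Y_i^n)e_i.$$
Almost surely, each $Z_i$ with $i\ge1$ lies in the interior of an earlier stick. Induction on $i$ thus gives $\rho_n(Z_i^n)\to\rho(Z_i)$ and $\rho_n(t_n)\to\rho(t)$.

Let $m=\lceil s/h\rceil$. Almost surely $s$ is not one of the $Y_i$, so the finitely many segments forming $\rho_n([0,mh])$ converge to those forming $\mathcal T_s$. As $\mathcal T_s^n$ is $h$-dense in $\rho_n([0,mh])$, the first claim follows.

The measures $\mu_s^n$ and $\mu_s$ are the images of $\theta v^{\theta-1}dv$ on $(0,1)$ under $v\mapsto\rho_n(h\lceil vm\rceil)$ and $v\mapsto\rho(vs)$, respectively. The first map converges to the second at all but finitely many $v$. This proves the second claim. ∎

## 5. Proof of the theorem

We work under the coupling of Lemma 5.

**Part (a).** For $1\le s\le t$, Lemmas 3 and 5 and Fatou's lemma give $\mathbb E\,d_H(\mathcal T_t,\mathcal T_s)\le C_as^{-a}$. By monotone convergence,
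$$\mathbb E\,d_H(\mathcal T,\mathcal T_s)\le C_as^{-a},\qquad 0<a<k.\tag{8}$$
This distance decreases in $s$, so it tends to zero almost surely. The closed set $\mathcal T$ is therefore totally bounded, hence compact.

Next apply Lemma 4 with $w=\lambda_{\lceil t/h\rceil}$. By (1), Lemma 5 and Fatou's lemma,
$$\mathbb E\,\Delta(\mu_t,\mu_s)\le C(s^{-1/2}+s/t),\qquad1\le s\le t.\tag{9}$$
Let $t_i=i^6$. Comparing both $\mu_{t_i}$ and $\mu_{t_{i+1}}$ with $\mu_{i^4}$ gives $\mathbb E\,\Delta(\mu_{t_i},\mu_{t_{i+1}})\le Ci^{-2}$. So $(\mu_{t_i})$ is almost surely Cauchy. Since $\mathcal T$ is compact, this sequence converges to a probability measure $\nu$ on $\mathcal T$.

For $t_i\le t\le t_{i+1}$, the total variation distance between $\mu_t$ and $\mu_{t_i}$ is at most $1-(t_i/t_{i+1})^\theta$, which tends to zero. Hence $\mu_t\to\nu$ almost surely. Letting $t\to\infty$ in (9) also gives
$$\mathbb E\,\Delta(\nu,\mu_s)\le Cs^{-1/2}.\tag{10}$$

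**Part (b).** Let $\delta_n=d_H(\mathcal T^n,\mathcal T)+\Delta(\phi_nw_n,\nu)$. Fix $s\ge1$, and apply the triangle inequality along
$$(\mathcal T^n,\phi_nw_n),\quad(\mathcal T_s^n,\mu_s^n),\quad(\mathcal T_s,\mu_s),\quad(\mathcal T,\nu).$$
Lemmas 3 and 4 control the first step, Lemma 5 the second, and (8) and (10) the third. As $Q(w_n)\to0$, we obtain
$$\limsup_{n\to\infty}\mathbb E[\delta_n\wedge1]\le Cs^{-1/2}.$$
Since $s$ is arbitrary, $\delta_n\to0$ in probability.

Thus every subsequence has a further subsequence along which $\delta_n\to0$ almost surely. Along it, the Prokhorov distance between $\phi_nw_n$ and $\nu$ also tends to zero, since it too metrises weak convergence. The GHP distance is at most the maximum of the Hausdorff and Prokhorov distances in any common embedding. It therefore tends to zero in probability, which proves (b).

**Part (c), upper bound.** By the law of large numbers for the Poisson process, $\mathcal T_s$ almost surely consists of $O(s^{k+1})$ segments as $s\to\infty$. Their total length is $s$, so $O(s^{k+1})$ balls of radius $s^{-k}$ cover $\mathcal T_s$.

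Fix $a\in(0,k)$, and use (8) with an exponent between $a$ and $k$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $d_H(\mathcal T,\mathcal T_s)\le s^{-a}$ for all large $s$ of the form $2^i$. For these $s$, the tree $\mathcal T$ is covered by $O(s^{k+1})$ balls of radius $2s^{-a}$. Its upper Minkowski dimension is thus at most $(k+1)/a$. Now let $a\uparrow k$.

**Part (c), lower bound.** By the proof of (b), $\phi_n\lambda_n\to\nu$ almost surely along a deterministic subsequence, and then the product measures converge as well. The set $\{(x,y):\|x-y\|_1<r\}$ is open. The portmanteau theorem, Fatou's lemma and (6) therefore give
$$\mathbb E\big[(\nu\otimes\nu)\{(x,y):\|x-y\|_1<r\}\big]\le Cr^{1+1/k},\qquad0<r\le1.$$
Consequently, for $0<b<1+1/k$,
$$\mathbb E\iint\frac{\nu(dx)\nu(dy)}{\|x-y\|_1^b}\le1+Cb\int_0^1r^{1/k-b}\,dr<\infty.$$
By the energy method, the Hausdorff dimension of $\mathcal T$ is almost surely at least $1+1/k$. Hausdorff dimension never exceeds lower Minkowski dimension, so (c) follows. ∎

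## 6. Conventions and scope

**The maximal rule.** We rank visited vertices by their first visits. The displayed formula for $N_n$ in [4] can be read as ranking them by their last visits. However, the sentence after it specifies first appearances, and the proof in §5 of [4] uses them. We follow that convention.

**The hitting measure.** In §5.3 of [4], vertex $j$ is given weight proportional to $\tau_j^\gamma$, where $\gamma=\theta-1$ and $\tau_j$ is the time of its first visit. Part (b) also holds for these random weights. For $\gamma=0$ they are uniform, so suppose $\gamma\ge1$.

The time $\tau_j$ is a sum of independent geometric variables indexed by $i<j$, with means $(1-(i/n)^k)^{-1}\le n/(n-i)$. Hence, for $n\ge2$ and $q\ge1$,
$$\mathbb E\tau_j\ge j-1,\qquad\operatorname{Var}\tau_j\le\frac{2n^2}{n-j+1},\qquad\|\tau_j\|_{L^q}\le C_q\,n\log n.$$
The mean value theorem and the Cauchy–Schwarz inequality give
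$$\sum_{j=1}^n\mathbb E\big|\tau_j^\gamma-(\mathbb E\tau_j)^\gamma\big|\le Cn^{\gamma+1/2}(\log n)^{\gamma-1},\qquad\text{whereas}\qquad\sum_{j=1}^n(\mathbb E\tau_j)^\gamma\ge \frac{n^{\gamma+1}}{C}.$$
Let $w_n(j)$ be proportional to $(\mathbb E\tau_j)^\gamma$. The total variation distance between $w_n$ and the normalised random weights then tends to zero in probability. The atoms of $w_n$ are $O((\log n)^\gamma/n)$, so $Q(w_n)\to0$ and (b) applies.

**Real parameters.** After Lemma 1, the proof of the theorem uses only the law described there, which makes sense for all real $1\le\theta\le k$. Thus (a) and (c) hold for all the trees $\mathcal T_{\beta,\gamma}$ of [4] with real $0\le\gamma\le\beta-1$. Their dimension is $(\beta+1)/\beta$ throughout this range.
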